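\documentclass[aps,pra,onecolumn,eqsecnum,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Tails of Wave Functions and Totality of Coherent State Lattices
in Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Totality of lattices of generalised coherent states of the Heisenberg--Weyl
group is shown to be decided, for a large class of fiducial vectors, by one
tail of the wave function. If a square integrable function behaves like
$cx^{\nu}e^{-\alpha x^{\gamma}}$ as $x\to+\infty$, with $\gamma\geq2$, then it
generates a total set on every phase space lattice of cell area at most $2\pi$,
whatever it does elsewhere. For general regular tails we find exactly the
lattices on which the tail forces totality, and the threshold $\gamma=2$ turns
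out to be sharp. The method is a convexity property of a fermionic free energy
under imaginary displacements. It applies to all finite superpositions of
displaced and squeezed number states and to all bound states of confining
polynomial potentials, and it settles a question of Gr\"ochenig, Haimi and
Romero.
\end{abstract}

\maketitle

\section{Introduction}

A lattice of standard coherent states is total, that is, its linear span is
dense in Hilbert space, precisely when its cell has area $A\leq2\pi$, in units
with $\hbar=1$ \cite{Per,BBGK}. The generalised coherent states (GCS) of the
Heisenberg--Weyl (H--W) group arise on replacing the oscillator ground state by
an arbitrary fiducial vector $\psi$. For them the bound $A\leq2\pi$ remains
necessary \cite{Rie,RS}, but it is not sufficient. On von Neumann lattices,
where $A=2\pi$, the Zak representation supplies a criterion \cite{BGZ}. Finer
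lattices are much harder to treat.

Arvind, Chaturvedi, Mukunda and Simon \cite{ACMS} approached this problem through
the Sampling Theorem. They took a fiducial vector with a bounded and nowhere
vanishing momentum wave function, and a rectangular lattice with $A\leq2\pi$.
They proved that a total set is obtained when each lattice state is first
projected on to its own momentum band. For the unprojected states of a finer
lattice they noted the lack of any general result.

Later work, in which GCS lattices are called Gabor systems, has dealt with
particular families of fiducial vectors. Gr\"ochenig, Haimi and Romero
\cite{GHR} proved totality for a Gaussian multiplied by a rational function or
by an exponential sum, on rectangular lattices with $A/2\pi\leq1$ rational. They
left the irrational case open. Several recent results concern the stronger frame
property. Faulhuber and Petersen \cite{FP} found all rectangular lattices on
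which the first Hermite function gives a frame, and Liehr, Shafkulovska and
Taylor \cite{LST} found all such lattices with $A/2\pi$ rational. Lemvig
\cite{Lem} showed that a polynomial times a Gaussian gives a frame on every
rectangular lattice with $A/2\pi<1$ irrational, which answers the question of
\cite{GHR} for polynomial factors. De Dios Pont, Gr\"ochenig, Liehr, Shafkulovska
and Taylor \cite{TP} obtained frames on all rectangular lattices with $A<2\pi$
for continuous integrable totally positive functions. Belov and Kulikov
\cite{BK} treated classes of compactly supported functions at irrational
$A/2\pi$. Each of these results constrains $\psi$ on the whole line.

We show here that, for totality, the asymptotic form of $\psi$ at one end of the
line is enough. Suppose that $\psi$ is square integrable and
\begin{equation}
\psi(x)=(c+o(1))\,x^{\nu}e^{-\alpha x^{\gamma}}\quad(x\to+\infty),
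\qquad c\neq0,\quad\re\alpha>0,\quad\gamma>1 .
\label{power}
\end{equation}
Nothing else is assumed, not even continuity. For $\gamma\geq2$ we prove that
$\psi$ generates a total set on \emph{every} lattice with $A\leq2\pi$, whether
rectangular or oblique, rational or irrational. For $\gamma<2$ the same is true
unless the lattice contains a nonzero pure translation in position and $2\pi/A$
is not an integer. On each of these exceptional lattices we construct a fiducial
vector with the prescribed tail for which totality fails. The full theorem, for
a wider class of tails, is stated at the end of Section VI. It answers the
question of \cite{GHR} for all the fiducial vectors considered there. It also
gives a general sufficient condition for removing the projections used in
\cite{ACMS}, while our examples show that the hypotheses of \cite{ACMS} alone do
not permit their removal.

Several ideas used below have antecedents. The filling fraction of Section II is
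a normalised von Neumann dimension, a notion applied to these lattices in
\cite{Rie}, and the counting in Section III is in the spirit of \cite{RS}.
Exploiting convexity in an imaginary parameter is familiar from the study of
Lyapunov exponents \cite{Her,Avi}. Comparison with a Gaussian at large $x$
occurs, for rational lattices, in \cite{GHR}, and behaviour at infinity was used
to prove linear independence of finitely many GCS in \cite{BB,BS}. Gaussian
limits of exponentially tilted densities are known in probability theory
\cite{BKR}. The series in Section VI is modelled on the products of modules over
noncommutative tori \cite{PS}.

The paper is arranged as follows. Section II introduces the filling fraction of
a GCS lattice. In Section III we express it through a free energy and derive its
convexity under imaginary displacements. Section IV defines regular tails and
finds their Gaussian limits. Totality is proved in Section V, and the
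exceptional lattices are treated in Section VI. Section VII contains
applications, including one to several degrees of freedom, and Section VIII some
concluding remarks.

\section{GCS lattices and their filling fraction}

Let $\Hs=L^2(\R)$, with inner product linear in the second argument. For a phase
space point $z=(q,p)$ the displacement operator acts by
\begin{equation}
(D(z)\psi)(x)=e^{ip(x-q/2)}\psi(x-q).
\end{equation}
The product $D(z)D(z')$ equals $D(z+z')$ times a phase. The standard coherent
states are $g_z=D(z)g$ with $g(x)=\pi^{-1/4}e^{-x^2/2}$, and they obey
\begin{equation}
\int\frac{d^2z}{2\pi}\,|g_z\rangle\langle g_z|=1 .
\label{resolution}
\end{equation}
Every real $2\times2$ matrix $S$ of unit determinant is implemented by a unitary
operator $U_S$ with $U_SD(z)U_S^{\dagger}=D(Sz)$.

A lattice is a set $\Lambda=B\Z^2$ with $B$ an invertible real matrix. Its cell
$\Delta=B[0,1)^2$ has area $A=|\det B|$. Let $\Ks_\Lambda(\psi)$ be the closed
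span of the vectors $D(\lambda)\psi$, $\lambda\in\Lambda$. We call $\psi$
\emph{total on} $\Lambda$ if $\Ks_\Lambda(\psi)=\Hs$. We shall use the theorem
of \cite{Per,BBGK} in the form
\begin{equation}
\re\kappa>0,\quad A\leq2\pi\quad\Longrightarrow\quad
e^{-\kappa x^2/2}\ \mbox{is total on}\ \Lambda .
\label{gauss}
\end{equation}
The case $\kappa=1$ is proved there, and the others follow by applying a
suitable $U_S$.

The projection $P$ on to $\Ks_\Lambda(\psi)$ commutes with every $D(\lambda)$.
Hence $Q(z)=\|Pg_z\|^2$ is a continuous $\Lambda$-periodic function with values
in $[0,1]$. We define the \emph{filling fraction} to be its mean,
\begin{equation}
f_\Lambda(\psi)=\frac1A\int_\Delta Q(z)\,d^2z .
\end{equation}
It equals one exactly when every $g_z$ lies in $\Ks_\Lambda(\psi)$. Therefore
\begin{equation}
\psi\ \mbox{is total on}\ \Lambda\quad\Longleftrightarrow\quad
f_\Lambda(\psi)=1 .
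\end{equation}

A variational description of $Q$ will be useful. For a finite set
$X\subset\Lambda$ define $T_X:\mathbb{C}^X\to\Hs$ by
$T_Xc=\sum_{\lambda\in X}c_\lambda D(\lambda)\psi$. The Gram matrix of these
vectors is $G_X=T_X^\dagger T_X$, and we write $S_X=T_XT_X^\dagger$. For $t>0$,
completing the square gives
\begin{align}
Q_{X,t}(z)&\equiv\langle g_z,\,tS_X(1+tS_X)^{-1}g_z\rangle\nonumber\\
&=\max_{c}\left\{2\re\langle g_z,T_Xc\rangle-\|T_Xc\|^2-t^{-1}\|c\|^2\right\}.
\label{variational}
\end{align}
The second form shows that $Q_{X,t}$ increases with $X$ and with $t$, and that
its supremum over both is $Q$. The first form shows that
\begin{equation}
Q_{X,t}(z+\mu)=Q_{X-\mu,t}(z)\quad(\mu\in\Lambda),\qquad
Q_{X,t}(z)\leq t\sum_{\lambda\in X}|\langle g_z,D(\lambda)\psi\rangle|^2 .
\label{Qprops}
\end{equation}

Now write $z=Bu$ with $u\in[0,1)^2$, and label the coefficients $c$ by points of
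$\Z^2$. For fixed $u$, $c$ and $t$, the expression in braces in
eqn.~\eqref{variational} is continuous in the pair $(B,\psi)$. So its supremum
$Q(Bu)$ is lower semicontinuous in this pair. Integrating over $u$ and using
Fatou's lemma, we obtain, for lattices $\Lambda_n=B_n\Z^2$,
\begin{equation}
\|\psi_n-\psi\|\to0,\quad B_n\to B\quad\Longrightarrow\quad
\liminf_{n\to\infty}f_{\Lambda_n}(\psi_n)\geq f_\Lambda(\psi).
\label{lsc}
\end{equation}

\section{A free energy and imaginary displacements}

Consider the determinant
\begin{equation}
\Xi_X(t)=\det(1+tG_X)=\sum_{Y\subset X}t^{|Y|}\det G_Y .
\label{Xi}
\end{equation}
Since $\det G_Y$ is the squared norm of the Slater determinant of the states
labelled by $Y$, this is a fermionic grand partition function with fugacity $t$.
The operators $G_X$ and $S_X$ have the same nonzero eigenvalues. By
eqns.~\eqref{resolution} and \eqref{Qprops} the mean particle number is thus
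\begin{equation}
n_X(t)\equiv t\frac{d}{dt}\log\Xi_X(t)
=\operatorname{Tr}\frac{tS_X}{1+tS_X}
=\sum_{\mu\in\Lambda}\int_\Delta\frac{d^2z}{2\pi}\,Q_{X-\mu,t}(z).
\label{number}
\end{equation}
It satisfies $0\leq n_X(t)\leq|X|\min(1,t\|\psi\|^2)$.

Let $X_N=B\{-N,\ldots,N\}^2$, and define
\begin{equation}
\bar n(t)=\int_\Delta\frac{d^2z}{2\pi}\,\sup_XQ_{X,t}(z).
\end{equation}
We claim that $n_{X_N}(t)/|X_N|\to\bar n(t)$ as $N\to\infty$. Each term with
$\mu\in X_N$ in eqn.~\eqref{number} is at most $\bar n(t)$. If $\mu\in X_{N-L}$,
then $X_N-\mu\supset X_L$, so the term is at least
$\int_\Delta Q_{X_L,t}\,d^2z/2\pi$. This tends to $\bar n(t)$ as $L\to\infty$,
by monotone convergence. Since $|X_{N-L}|/|X_N|\to1$ for each $L$, the terms
with $\mu\in X_N$ contribute $|X_N|(\bar n(t)+o(1))$. By eqn.~\eqref{Qprops} the
other terms add up to at most
\begin{equation}
t\sum_{\lambda'\in\Lambda}r(\lambda')\,
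\#\{\lambda\in X_N:\lambda-\lambda'\notin X_N\},\qquad
r(\lambda')=\int_\Delta\frac{d^2z}{2\pi}\,
|\langle g_z,D(\lambda')\psi\rangle|^2 .
\end{equation}
Here $\sum r(\lambda')=\|\psi\|^2$. Each cardinality is at most $|X_N|$, and is
$o(|X_N|)$ for fixed $\lambda'$. Dominated convergence makes the whole sum
$o(|X_N|)$, which proves the claim.

Dominated convergence also gives
$|X_N|^{-1}\log\Xi_{X_N}(t)\to\int_0^t\bar n(u)\,du/u$. As $u\to\infty$,
$\bar n(u)$ increases to $Af_\Lambda(\psi)/2\pi$. We have therefore shown that,
for every $\psi\in\Hs$,
\begin{equation}
\frac{A}{2\pi}\,f_\Lambda(\psi)=\lim_{t\to\infty}\ \lim_{N\to\infty}\
\frac{\log\Xi_{X_N}(t)}{|X_N|\log t}.
\label{free}
\end{equation}

Three simple consequences may be noted first. From $\bar n\leq1$ we recover the
density bound \cite{Rie,RS}:
\begin{equation}
A>2\pi\quad\Longrightarrow\quad\mbox{no vector is total on}\ \Lambda .
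\label{density}
\end{equation}
Next, displacing $\psi$ conjugates $G_X$ by a diagonal unitary matrix, while
applying $U_S$ to $\psi$ and $S$ to $\Lambda$ leaves $G_X$ unchanged. Hence
\begin{equation}
f_{S\Lambda}\big(c\,U_SD(z)\psi\big)=f_\Lambda(\psi),\qquad c\neq0 .
\label{covariance}
\end{equation}
Lastly, let $u$ be a bounded operator commuting with all $D(\lambda)$. The Gram
matrix of $u\psi$ is at most $\|u\|^2G_X$, and a rescaling of $t$ does not
affect the limit \eqref{free}. Hence
\begin{equation}
f_\Lambda(u\psi)\leq f_\Lambda(\psi).
\label{commutant}
\end{equation}

The important consequence concerns multiplication by $e^{\sigma x}$ with
$\sigma$ real, which is a displacement by an imaginary momentum. Assume that
$e^{\sigma x}\psi\in\Hs$ for all $\sigma\geq0$. For
$Y=\{\lambda_1,\ldots,\lambda_k\}$ with $\lambda_i=(q_i,p_i)$, the norm of the
Slater determinant gives
\begin{equation}
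\det G_Y=\frac1{k!}\int d^kx\,
\left|\det\big[(D(\lambda_i)\psi)(x_j)\big]_{i,j=1}^k\right|^2 .
\end{equation}
Replacing $\psi$ by $e^{\sigma x}\psi$ multiplies the $(i,j)$ entry by
$e^{\sigma(x_j-q_i)}$. It therefore multiplies the integrand by
$\exp\{2\sigma(\sum_jx_j-\sum_iq_i)\}$. By eqn.~\eqref{Xi}, $\Xi_X(t)$ then
depends on $\sigma$ as the Laplace transform of a positive measure, and
H\"older's inequality shows that $\log\Xi_X(t)$ is convex in $\sigma$.
Convexity survives the two limits in eqn.~\eqref{free}. So
$f_\Lambda(e^{\sigma x}\psi)$ is a convex function on $[0,\infty)$. It is also
bounded, and a bounded convex function on this half line cannot increase. We
arrive at the inequality on which the paper rests:
\begin{equation}
e^{\sigma x}\psi\in\Hs\ \mbox{for all}\ \sigma\geq0\quad\Longrightarrow\quad
f_\Lambda(\psi)\geq f_\Lambda(e^{\sigma x}\psi)\ \mbox{for all}\ \sigma\geq0 .
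\label{tilt}
\end{equation}
For large $\sigma$ the factor $e^{\sigma x}$ suppresses everything but the right
hand tail of $\psi$. Together with eqn.~\eqref{lsc}, this lets us deduce
totality from the tail.

\section{Regular tails and their Gaussian limits}

Let $W$ be a complex $C^2$ function on a half line $[x_0,\infty)$. We call
$e^{-W}$ a \emph{regular tail of width} $\ell$ if $\ell$ is a positive $C^2$
function there and, as $x\to+\infty$,
\begin{equation}
\ell^2W''\to\kappa\ \ \mbox{with}\ \re\kappa>0,\qquad
\ell'\to0,\qquad\ell\ell''\to0,\qquad
\int_{x_0}^\infty\frac{dx}{\ell(x)^2}=\infty .
\label{regular}
\end{equation}
A vector $\psi\in\Hs$ \emph{has} this tail if $\psi(x)e^{W(x)}\to1$ as
$x\to+\infty$. The tails \eqref{power} are regular, with
$\ell=x^{1-\gamma/2}$. Thus $\ell\to\infty$ precisely when $\gamma<2$. Adding
lower powers of $x$ to the exponent does not affect regularity. Further examples
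are $\exp(-e^x)$, with $\ell=e^{-x/2}$, and $\exp(-x\log x)$, with
$\ell=\sqrt x$.

Let $\psi$ have the regular tail $e^{-W}$, and put $w=\re W$. After increasing
$x_0$ we may assume that
\begin{equation}
w'>0,\qquad w''>0,\qquad\tfrac12e^{-w}\leq|\psi|\leq2e^{-w}
\qquad\mbox{on}\ [x_0,\infty).
\label{x0}
\end{equation}
The divergence of the integral in eqn.~\eqref{regular} gives $w'\to\infty$.
Hence $e^{\sigma x}\psi\in\Hs$ for all $\sigma\geq0$, and eqn.~\eqref{tilt}
applies.

For large $s$ write $\ell=\ell(s)$, and define
\begin{equation}
E_s(y)=W(s+\ell y)-W(s)-W'(s)\,\ell y,\qquad
y\geq y_0\equiv(x_0-s)/\ell .
\end{equation}
Since $\ell'\to0$, we have $\ell(s)=o(s)$, so $y_0\to-\infty$. For the same
reason $\ell(s+\ell y)/\ell(s)\to1$ uniformly for bounded $y$. Using
$E_s(0)=E_s'(0)=0$, we get, uniformly for bounded $y$,
\begin{equation}
E_s''(y)\to\kappa,\qquad E_s'(y)\to\kappa y,\qquad E_s(y)\to\kappa y^2/2
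\qquad(s\to\infty).
\label{Elimit}
\end{equation}
The function $\re E_s$ is convex and nonnegative, and it vanishes at $y=0$. For
large $s$ it exceeds $c_1=\re\kappa/4$ at $y=\pm1$. Consequently
\begin{equation}
\re E_s(y)\geq c_1(|y|-1),\qquad y\geq y_0 .
\label{Ebound}
\end{equation}

Now set
\begin{equation}
\psi_s(y)=\psi(s+\ell y)\exp\{W(s)+W'(s)\,\ell y\}.
\end{equation}
For $y\geq y_0$ this is $e^{-E_s(y)}$ times the value of $\psi e^W$ at
$s+\ell y$. By eqns.~\eqref{x0}, \eqref{Elimit}, \eqref{Ebound} and dominated
convergence, this part of $\psi_s$ tends in norm to $e^{-\kappa y^2/2}$. For
$y<y_0$ the modulus of the exponential factor is at most its value at $y_0$,
which is $\exp\{w(x_0)-\re E_s(y_0)\}$. Since $1/\ell=|y_0|/(s-x_0)$, we find
\begin{equation}
\int_{-\infty}^{y_0}|\psi_s|^2dy\leq
e^{2w(x_0)}\|\psi\|^2\,\frac{|y_0|}{s-x_0}\,e^{-2c_1(|y_0|-1)}\to0 .
\end{equation}

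Up to a constant, $\psi_s$ arises from $e^{\sigma x}\psi$, with $\sigma=w'(s)$,
by a displacement and a dilation. The dilation carries $\Lambda$ to
\begin{equation}
\Lambda(s)=\{(q/\ell(s),\ \ell(s)p):(q,p)\in\Lambda\},
\end{equation}
which again has cell area $A$. With eqns.~\eqref{covariance} and \eqref{tilt},
the outcome of this Section is
\begin{equation}
f_\Lambda(\psi)\geq f_{\Lambda(s)}(\psi_s),\qquad
\|\psi_s-e^{-\kappa y^2/2}\|\to0\quad(s\to\infty).
\label{reduction}
\end{equation}

\section{Totality on von Neumann and finer lattices}

Throughout this Section $A\leq2\pi$, and $\psi$ has a regular tail of width
$\ell$.

Suppose first that the lattices $\Lambda(s_n)$ have convergent bases along some
sequence $s_n\to\infty$. The limit lattice has cell area $A$, and the Gaussian
is total on it by eqn.~\eqref{gauss}. Then eqns.~\eqref{lsc} and
\eqref{reduction} give $f_\Lambda(\psi)=1$. Such a sequence certainly exists if
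$\ell(s_n)$ tends to a finite positive limit for some $s_n\to\infty$. As $\ell$
is continuous, only the cases $\ell\to0$ and $\ell\to\infty$ remain.

In these cases we use Mahler's compactness theorem \cite{Cas}. It says that a
sequence of lattices of equal cell area, whose nonzero vectors are bounded away
from zero, has a subsequence with convergent bases. So $\psi$ is total unless,
for all large $s$, $\Lambda(s)$ has a nonzero vector shorter than $\sqrt A$. Any
two such vectors are parallel, since otherwise they would span an area less than
$A$. For each large $s$ there is thus exactly one pair of primitive vectors
$\pm(q,p)\in\Lambda$ whose image is so short. A short image stays short under
small changes of $s$, so this pair does not depend on $s$. Therefore
$|q|/\ell(s)$ and $|p|\,\ell(s)$ are bounded as $s\to\infty$. This forces $q=0$
if $\ell\to0$, and $p=0$ if $\ell\to\infty$. Totality is thus proved except in
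two situations:
\begin{enumerate}
\item[(a)] $\ell\to0$, and $\Lambda$ has a nonzero vector on the $p$ axis;
\item[(b)] $\ell\to\infty$, and $\Lambda$ has a nonzero vector on the $q$ axis.
\end{enumerate}

In situation (a) we replace the Gaussian by a rectangular pulse. The lattice has
a basis $(0,p_0)$, $(q_0,b)$ with $q_0,p_0>0$ and $q_0p_0=A$. The indicator
function of $[0,q_0)$ is total on it. Indeed its translates by $q_0\Z$ tile the
line, and the functions $e^{ikp_0x}$, $k\in\Z$, are total on any interval of
length $q_0\leq2\pi/p_0$.

For large $s$ let $I=[s,s+q_0)$, and put
\begin{equation}
\sigma=\frac{w(s+q_0)-w(s)}{q_0}>0,\qquad h(x)=w(x)-\sigma x .
\end{equation}
The convex function $h$ takes the same value $h_0$ at the two ends of $I$, so
$h\leq h_0$ on $I$. Its slopes at the ends have modulus at least
$M=\frac12q_0\inf_Iw''$. Hence $h(x)\geq h_0+M\operatorname{dist}(x,I)$ for
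$x\geq x_0$ outside $I$. Because $\ell\to0$, we have $M\to\infty$ as
$s\to\infty$.

Let $u$ be the function of period $q_0$ which equals $1/(e^{\sigma x}\psi)$ on
$I$. Then $|u|\leq2e^{h_0}$ by eqn.~\eqref{x0}, and multiplication by $u$
commutes with every $D(\lambda)$. The function $ue^{\sigma x}\psi$ equals one on
$I$, and elsewhere it obeys
\begin{equation}
|u(x)e^{\sigma x}\psi(x)|\leq
\begin{cases}
4e^{-M\operatorname{dist}(x,I)},&x\geq x_0,\ x\notin I,\\
2e^{w(x_0)}e^{-M(s-x_0)}|\psi(x)|,&x<x_0 .
\end{cases}
\end{equation}
After translation by $-s$ it therefore converges in norm to the indicator
function of $[0,q_0)$. By eqns.~\eqref{tilt}, \eqref{commutant},
\eqref{covariance} and \eqref{lsc},
\begin{equation}
f_\Lambda(\psi)\geq\liminf_{s\to\infty}f_\Lambda(ue^{\sigma x}\psi)=1 .
\end{equation}
So $\psi$ is total in situation (a) as well.

In situation (b) we can still prove totality when $2\pi/A$ is an integer. Then
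$\Lambda$ has a sublattice of cell area $2\pi$, so we may assume $A=2\pi$. We
use the Zak representation \cite{BGZ}, transported from the square lattice by an
operator $U_S$. It is a unitary map $Z:\Hs\to L^2(\Delta)$ with two properties.
With $|Z\psi|$ extended periodically, one has
$|ZD(z')\psi|(z)=|Z\psi|(z-z')$. Also, up to constant phases, the $D(\lambda)$
act as multiplication by the characters of $\R^2/\Lambda$. It follows that
$\Ks_\Lambda(\psi)$ consists of all vectors whose Zak wave functions vanish
almost everywhere on the periodic set $\Omega=\{z:|Z\psi|(z)=0\}$.

The $L^2(\Delta)$-valued function $\zeta\mapsto Z(e^{\zeta x}\psi)$ is bounded
and continuous on the strip $0\leq\re\zeta\leq1$, and analytic in its interior.
Map the strip conformally on to the disc. The boundary values then form a square
integrable function on the product of the circle and $\Delta$, whose negative
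Fourier coefficients in the first variable vanish. For almost every $z$ we thus
have a function in the Hardy space $H^2$. Such a function vanishes either almost
everywhere on the circle or only on a null set \cite{Dur}.

On the edge $\zeta=i\tau$ its modulus is $|Z\psi|(z-(0,\tau))$. So, for almost
every $z$, the indicator $1_\Omega(z-(0,\tau))$ is almost everywhere constant in
$\tau$. By Fubini's theorem and the continuity of translations in
$L^1(\Delta)$, the set $\Omega$ is invariant, up to null sets, under every
translation along the $p$ axis. Hence
$\Ks_\Lambda(e^{i\tau x}\psi)=\Ks_\Lambda(\psi)$ for all real $\tau$. If $\chi$
is orthogonal to this space, then $\overline{\chi(x)}\,\psi(x-q)$ has zero
Fourier transform for every $(q,p)\in\Lambda$. But $\psi$ has no zeros on
$[x_0,\infty)$, and $q$ can be arbitrarily negative. So $\chi=0$, and $\psi$ is
total.

\section{The exceptional lattices}

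There remains situation (b) with $2\pi/A$ not an integer. Such a lattice has a
basis $(q_0,0)$, $(b,p_0)$ with $q_0,p_0>0$ and $q_0p_0=A<2\pi$. Write
\begin{equation}
K\equiv\frac{2\pi}{q_0}=mp_0+\delta,\qquad m\in\{1,2,\ldots\},\quad
0<\delta<p_0,\qquad\varepsilon_n=e^{-imbKn^2/2}.
\end{equation}
We first construct a large family of vectors which are not total on $\Lambda$.
Take any $F\in\Hs$ whose momentum wave function obeys
$|\hat F(p)|\leq C/(1+p^2)$. Here and below $C$ denotes various constants. Let
$\psi$ be the vector with momentum wave function
\begin{equation}
\varphi(p)=\sum_{n\in\Z}\varepsilon_n\,\hat F(p-nmp_0)\,\hat F(p-nK).
\label{phi}
\end{equation}
The two arguments of $\hat F$ differ by $n\delta$. So the $n$th term is
$O(n^{-2})$ in each of $L^1$, $L^2$ and $L^\infty$, and the series converges in
all three.

The lattice with basis $(2\pi/\delta,0)$, $(bK/\delta,p_0)$ has cell area
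$2\pi p_0/\delta>2\pi$. By eqn.~\eqref{density}, $F$ is not total on it. So some
nonzero $\xi\in L^2(\R)$ is orthogonal to all the functions
$e^{-i(2\pi l+jbK)p/\delta}\hat F(p-jp_0)$, $l,j\in\Z$. Folding the integrals on
to $[0,\delta)$ and varying $l$, we obtain
\begin{equation}
\sum_{k\in\Z}\overline{\xi(p+k\delta)}\,e^{-ijbKk}\,\hat F(p+k\delta-jp_0)=0
\qquad\mbox{for all}\ j\in\Z\ \mbox{and almost all}\ p .
\label{relation}
\end{equation}
Define a momentum wave function $\chi$, with the same norm as $\xi$, by
\begin{equation}
\chi(p+kK)=
\begin{cases}
\varepsilon_k\,\xi(p+k\delta),&0\leq p<\delta,\\
0,&\delta\leq p<K,
\end{cases}
\qquad k\in\Z .
\end{equation}
Up to a phase, its overlap with the lattice state at $l(q_0,0)+j(b,p_0)$ is
\begin{equation}
\int_0^\delta dp\;e^{-i(lq_0+jb)p}\sum_k\overline{\varepsilon_k}\;
\overline{\xi(p+k\delta)}\,e^{-ijbKk}\,\varphi(p+kK-jp_0).
\label{overlap}
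\end{equation}
Insert eqn.~\eqref{phi} with $n$ replaced by $n+k$, and use
$\varepsilon_{n+k}=\varepsilon_n\varepsilon_ke^{-imbKnk}$. The sum in
eqn.~\eqref{overlap} becomes
\begin{equation}
\sum_n\varepsilon_n\hat F(p-jp_0-nK)\sum_k\overline{\xi(p+k\delta)}\,
e^{-i(j+nm)bKk}\,\hat F\big(p+k\delta-(j+nm)p_0\big).
\end{equation}
The double series converges absolutely for almost every $p$, by the Schwarz
inequality and the decay of $\hat F$. Every inner sum vanishes by
eqn.~\eqref{relation}. Thus \emph{no vector of the form \eqref{phi} is total on
$\Lambda$}.

In position space the products in eqn.~\eqref{phi} become convolutions. With
$\omega=(K+mp_0)/2$,
\begin{equation}
\psi(x)=\frac1{\sqrt{8\pi}}\sum_{n\in\Z}\varepsilon_ne^{in\omega x}
\int dv\;F\Big(\frac{x+v}2\Big)F\Big(\frac{x-v}2\Big)e^{-in\delta v/2}.
\label{psi}
\end{equation}
The choice $F(x)=e^{-x^2/L^2}$ is already instructive. It gives
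\begin{equation}
\psi(x)=\frac L2\,e^{-x^2/2L^2}\sum_{n\in\Z}\varepsilon_n\,
e^{-n^2\delta^2L^2/8}\,e^{in\omega x}.
\label{theta}
\end{equation}
For a rectangular lattice we take $b=0$, and then $\varphi$ is bounded and
strictly positive. So this vector satisfies the hypotheses of \cite{ACMS}, and
its projected lattice states are total, while the unprojected ones are not.
Moreover, for large $L$ the sum in eqn.~\eqref{theta} is uniformly as close to
one as we please. Hence, for the class of Gaussian tails, the $o(1)$ in
eqn.~\eqref{power} cannot be replaced by any fixed positive tolerance.

We now show that any regular tail $e^{-W}$ with $\ell\to\infty$ occurs among the
vectors \eqref{psi}. Put $V=W+\log\ell$. Since
$\ell^2(\log\ell)''=\ell\ell''-\ell'^2\to0$, the tail $e^{-V}$ is regular with
the same $\ell$ and $\kappa$, and $V''\to0$. Choose $x_0$ so that on
$[x_0,\infty)$
\begin{equation}
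0<\re V''\leq C,\qquad|V''|\leq C\re V''.
\label{Vbounds}
\end{equation}
Let $\eta$ be a smooth function equal to zero for $x\leq x_0$ and to one for
$x\geq x_0+1$, and take
\begin{equation}
F(x)=\eta(2x)\,e^{-V(2x)/2}.
\end{equation}
Here $V'(x)=O(x)$, and $\re V$ grows faster than linearly. So $F$ and its first
two derivatives are integrable, and $\hat F$ has the required decay.

The product in eqn.~\eqref{psi} equals $e^{-V(x)}H_x(v)$, where $H_x$ vanishes
for $|v|\geq x-x_0$ and otherwise
\begin{equation}
H_x(v)=\eta(x+v)\,\eta(x-v)\,e^{-J(v)},\qquad
J(v)=\tfrac12\{V(x+v)+V(x-v)\}-V(x).
\end{equation}
Put $v=\ell y$ with $\ell=\ell(x)$. Then $J(\ell y)=\frac12\{E_x(y)+E_x(-y)\}$,
with $E_x$ formed from $V$ as in Section IV. By eqn.~\eqref{Elimit}, for fixed
$y$ and $x\to\infty$, we have $J(\ell y)\to\kappa y^2/2$, while
$J'(\ell y)=O(\ell^{-1})$ and $J''(\ell y)=O(\ell^{-2})$. Therefore
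\begin{equation}
H_x(\ell y)\to e^{-\kappa y^2/2},\qquad H_x''(\ell y)\to0 .
\end{equation}

To dominate these limits, let $R=\re J$. This function is even and convex, with
$R(0)=0$. By eqn.~\eqref{Vbounds} we have $R''\leq C$ and $|J''|\leq CR''$, and
so $|J'|\leq C|R'|$. Integrating $(R'^2)'=2R'R''\leq2CR'$ over positive $v$
gives $R'^2\leq2CR$. Since $\eta$, $\eta'$ and $\eta''$ are bounded,
eqn.~\eqref{Ebound} now yields, uniformly for large $x$,
\begin{equation}
|H_x(\ell y)|+|H_x''(\ell y)|\leq C(1+R)e^{-R}\leq Ce^{-c_1|y|/2}.
\end{equation}
By dominated convergence,
\begin{equation}
\int H_x\,dv=\ell\left(\sqrt{2\pi/\kappa}+o(1)\right),\qquad
\int|H_x''|\,dv=o(\ell).
\end{equation}
Two integrations by parts bound the $n$th integral in eqn.~\eqref{psi}, for
$n\neq0$, by $4(n\delta)^{-2}|e^{-V(x)}|\int|H_x''|\,dv$. These terms together
are negligible beside the term $n=0$. As $\ell e^{-V}=e^{-W}$, we conclude that
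\begin{equation}
\psi(x)=\left(\frac1{2\sqrt\kappa}+o(1)\right)e^{-W(x)}\qquad(x\to+\infty).
\end{equation}
So $2\sqrt\kappa\,\psi$ has the prescribed tail and is not total on $\Lambda$.

Together with Section V, this proves our main result.

\medskip
\noindent\textbf{Theorem.} \emph{Let $e^{-W}$ be a regular tail of width $\ell$,
and let $\Lambda$ be a lattice of cell area $A\leq2\pi$. Every $\psi\in L^2(\R)$
with this tail is total on $\Lambda$, unless all three of the following hold:}
\begin{enumerate}
\item[(i)] \emph{$\ell(x)\to\infty$ as $x\to+\infty$;}
\item[(ii)] \emph{$\Lambda$ contains a nonzero vector of the form $(q,0)$;}
\item[(iii)] \emph{$2\pi/A$ is not an integer.}
\end{enumerate}
\emph{If all three hold, some $\psi\in L^2(\R)$ with this tail is not total on
$\Lambda$.}

\medskip
By eqn.~\eqref{covariance} one may equally use the left hand tail, a tail of the
momentum wave function, or a tail in any rotated quadrature. The axis in (ii) is
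then changed accordingly.

\section{Some families of fiducial vectors}

We call a vector \emph{universal} if it is total on every lattice with
$A\leq2\pi$. By the Theorem, every vector having a regular tail of bounded width
is universal. By eqn.~\eqref{covariance}, the operators $U_S$ preserve
universality. An immediate example is a Gaussian multiplied by a nonzero
rational function without real poles. Another is any square integrable function
which agrees with a Gaussian on some half line.

Consider next a finite superposition of displaced and squeezed number states,
\begin{equation}
\psi(x)=\sum_{j=1}^kP_j(x)\,e^{-\alpha_jx^2+\beta_jx},\qquad\re\alpha_j>0,
\label{super}
\end{equation}
with nonzero polynomials $P_j$ and distinct complex pairs $(\alpha_j,\beta_j)$.
Its tail may oscillate, as for the state $e^{-x^2/2}\cos\beta x$, but a rotation
of phase space removes this difficulty. The $j$th exponential is a Gaussian
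state with a centre $z_j$ and a covariance matrix $\Sigma_j$, and the pairs
$(z_j,\Sigma_j)$ are distinct. In the representation of the quadrature along a
unit vector $e$, the $j$th term is again a nonzero polynomial times a Gaussian.
The squared modulus of this Gaussian has variance $e\cdot\Sigma_je$ and mean
$e\cdot z_j$. For two different $j$, both these numbers can agree for only
finitely many $e$. Choose $e$ outside all these finite sets. The term of largest
variance, and among those the one of largest mean, then dominates the others
exponentially at $+\infty$. So the rotated vector has a regular tail with
$\ell=1$, and we conclude:
\begin{equation}
\mbox{every vector of the form \eqref{super} is universal.}
\end{equation}
This includes a Gaussian multiplied by any nonzero exponential sum. With the
rational factors treated above, it extends the whole of Theorem 1.1 of
\cite{GHR} to all lattices with $A\leq2\pi$.

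The Theorem also reaches states for which no closed formula is available. Let
$\psi$ be a bound state of energy $E$ in a real polynomial potential $U$ of
degree $2k\geq2$ with positive leading coefficient. Then $\psi''=\rho\psi$ with
$\rho=2(U-E)$. The Liouville--Green theorem (\cite{Olv}, Chapter 6) states that
if $\rho$ is positive and $C^2$ near $+\infty$, and
$\rho^{-1/4}(\rho^{-1/4})''$ is integrable there, then there are two solutions
asymptotic to $\rho^{-1/4}\exp(\pm\int^x\sqrt\rho)$. These conditions hold here,
and $\psi$ is a multiple of the decaying solution. Its tail has
$W=\int^x\sqrt\rho+\frac14\log\rho+\mbox{const}$, so $W''$ is asymptotic to a
positive multiple of $x^{k-1}$. The tail is regular, with bounded width
$\ell=x^{(1-k)/2}$. Hence
\begin{equation}
\mbox{every bound state of a confining polynomial potential is universal.}
\end{equation}

On finer lattices all these systems remain total when finitely many states are
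removed, as standard coherent states do. Indeed, let $\psi$ be total on
$\Lambda$, and suppose that a unit vector $\chi$ is orthogonal to all but
finitely many $D(\lambda)\psi$. Order $\Lambda\cong\Z^2$ lexicographically.
After displacing $\chi$, we may assume that the last nonzero overlap is
$d=\langle\chi,\psi\rangle$. For finite $X$ the matrix
$\langle D(\mu)\chi,D(\lambda)\psi\rangle$, $\mu,\lambda\in X$, is then
triangular with diagonal entries $d$. Its determinant is the inner product of
two Slater determinants, and the one built from $\chi$ has norm at most one. So
$\det G_X\geq|d|^{2|X|}$, and $\Xi_X(t)\geq(t|d|^2)^{|X|}$.
Eqn.~\eqref{free} then gives $A\geq2\pi$. Thus no such $\chi$ exists when
$A<2\pi$.

Finally we turn to $n$ degrees of freedom. The arguments of Sections II and III,
apart from the quoted result \eqref{gauss}, apply to any lattice
$\Lambda\subset\R^{2n}$. One replaces $2\pi$ by $(2\pi)^n$, and $e^{\sigma x}$
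by $e^{\sigma e\cdot x}$ for a unit vector $e\in\R^n$. Let
\begin{equation}
\psi(x)=\sum_{j=1}^kP_j(x)\,e^{\beta_j\cdot x-|x|^2/2},
\end{equation}
with nonzero polynomials $P_j$ and distinct $\beta_j\in\mathbb{C}^n$. This is
the general nonzero finite superposition of displaced number states. A common
rotation of all the modes preserves this form, multiplies the $\beta_j$ by one
phase, and fixes the ground state $g$ up to a phase. Applying such a rotation to
both $\psi$ and $\Lambda$, we may assume that the vectors $\re\beta_j$ are
distinct. Choose $e$ so that the numbers $e\cdot\re\beta_j$ are distinct and no
top degree part of any $P_j$ vanishes at $e$. Then
\begin{equation}
e^{\sigma e\cdot x}\psi(x+\sigma e)=e^{-\sigma^2/2}\sum_j
e^{\sigma\beta_j\cdot e}P_j(x+\sigma e)\,e^{\beta_j\cdot x-|x|^2/2}.
\end{equation}
Let $j$ be the index with the largest $e\cdot\re\beta_j$, and divide by
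$e^{-\sigma^2/2+\sigma\beta_j\cdot e}P_j(\sigma e)$. As $\sigma\to\infty$ the
result converges in norm to $e^{\beta_j\cdot x-|x|^2/2}$, a multiple of a
standard coherent state. Eqns.~\eqref{lsc}, \eqref{covariance} and \eqref{tilt}
give
\begin{equation}
f_\Lambda(\psi)\geq f_\Lambda(g)\qquad\mbox{for every lattice}\
\Lambda\subset\R^{2n}.
\end{equation}
So, in any number of degrees of freedom, every such $\psi$ is total on each
lattice on which the standard coherent states are total.

\section{Concluding Remarks}

We have determined, for every regular tail and every lattice, whether the tail
by itself guarantees totality of the GCS lattice. For Gaussian and faster
regular tails the cell area is the only obstruction. The arithmetic nature of
$A/2\pi$ plays no role in that case, because the free energy is convex for every
lattice.

Our results concern totality and give no frame bounds. They could not give such
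bounds in general: the first Hermite function is universal, but fails to generate
a frame on rectangular lattices with $A/2\pi=(k-1)/k$, $k=2,3,\ldots$
\cite{LN}. On the exceptional lattices of Section VI, the totality of a
particular vector such as $e^{-|x|^{3/2}}$ needs information beyond its tail,
and we have not decided it. Purely exponential tails lie outside the class
\eqref{regular}. For several degrees of freedom we have reduced the problem for
a large family of vectors to the Gaussian one, but have not solved the latter.
The filling fraction, with the formula \eqref{free}, may be a useful tool for
that problem too.

\end{document}
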